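\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[nameinlink]{cleveref}

\numberwithin{equation}{section}
\declaretheorem[style=plain,sibling=equation]{theorem}
\declaretheorem[style=plain,sibling=equation]{proposition}
\declaretheorem[style=plain,sibling=equation]{lemma}
\declaretheorem[style=plain,sibling=equation]{corollary}
\declaretheorem[style=definition,sibling=equation]{definition}
\declaretheorem[style=remark,sibling=equation]{remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\BV}{\mathcal{BV}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
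\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\PV}{PV}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\ad}{ad}

\title[Formality of Landau--Ginzburg models]{Formality of the hypercommutative algebra of a Landau--Ginzburg model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the hypercommutative algebra of polyvector fields of a K\"ahler Landau--Ginzburg model with compact critical locus is formal, for every trivialization of the Batalin--Vilkovisky operator. The critical locus may have any dimension and any singularities, and no condition is imposed at infinity. Thus the Barannikov--Kontsevich operations on cohomology determine the homotopy type of the Batalin--Vilkovisky algebra. The same holds for algebraic models with a normal crossings boundary whose weights are smaller than $1$, and it fails for weight $1$. The proof rests on an algebraic criterion: a derivation of degree $2$ which satisfies the hard Lefschetz theorem on cohomology forces formality.
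\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given a compact Calabi--Yau manifold, Barannikov and Kontsevich \cite{BK} constructed a hypercommutative algebra structure on the cohomology of its Batalin--Vilkovisky algebra of polyvector fields. This is a sequence of symmetric operations $m_n$, $n\geq2$, the Taylor coefficients of the product on a formal Frobenius manifold. The structure already exists on cochains, for any $BV$-algebra whose operator $\Delta$ has been trivialized up to homotopy \cite{DCV,KMS}. Cohomology therefore carries a second layer of operations, those of a minimal homotopy hypercommutative algebra. Drummond-Cole and Vallette showed that this layer cannot be removed in general, and asked whether it can be removed in the Calabi--Yau case \cite{DCV}. In other words, they asked whether the hypercommutative algebra of cochains is formal.

The question makes sense for every geometric source of trivialized $BV$-algebras. For the de Rham complex of a Poisson or Jacobi manifold, with the trivialization of \cite{DSV}, Guan and Muro \cite{GM} proved that both layers reduce to the commutative structure. For compact Calabi--Yau manifolds, formality was proved by Drummond-Cole in low dimensions \cite{DC} and by Cirici and Horel in general \cite{CH}; see \cite{Cav} for the underlying commutative algebra. Cirici and Horel also treat differential forms on compact K\"ahler manifolds. Their arguments use formal adjoints and harmonic theory on a compact manifold.

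Here we answer the question for the other large family of $BV$-algebras in mirror symmetry, the Landau--Ginzburg models and their versions with boundary, as considered by Katzarkov, Kontsevich and Pantev \cite[\S4.3]{KKP}.

\begin{definition}\label{def:model}
A \emph{Landau--Ginzburg model} $X=(U,D,\Omega,f)$ consists of:
\begin{itemize}
\item a complex manifold $U$ of dimension $n$;
\item a divisor $D=\sum a_iD_i$ with simple normal crossings support and rational \emph{weights} $0<a_i\leq1$, possibly $D=0$;
\item a multivalued volume form $\Omega$ such that some power $\Omega^{\otimes m}$ is a meromorphic section of $K_U^{\otimes m}$ with divisor $-mD$;
\item a holomorphic function $f\colon U\to\CC$ whose \emph{critical locus} $Z$, the zero set of $df$ as a section of $\Omega^1_U(\log D)$, is compact.
\end{itemize}
The model is \emph{admissible} if either $D=0$ and $U$ is K\"ahler, or $U$ is quasi-projective, all the data are algebraic, and $a_i<1$ for all $i$.
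\end{definition}

The $BV$-algebra of $X$ is the algebra of smooth $(0,q)$-forms with values in logarithmic $p$-vector fields,
\[\PV(X)=\bigoplus_{p,q}\mathcal{A}^{0,q}\bigl(U,\textstyle\bigwedge^pT_U(-\log D)\bigr),\qquad d=\dbar+\iota_{df},\qquad\Delta=\operatorname{div}_\Omega.\]
We grade it by $q-p$, so that $d$ and $\Delta$ have degree $1$ and all the $m_n$ have degree $0$. If $D=0$, the underlying commutative algebra computes the functions on the derived critical locus of $f$. Compact Calabi--Yau manifolds ($f=0$) and isolated singularities are the two extreme examples. Between them lie semistable degenerations of Calabi--Yau manifolds with trivial canonical bundle, $f$ being the projection, and the proposed mirrors of varieties of general type \cite{GKR}. There $Z$ is typically singular and of positive dimension.

\begin{restatable}{theorem}{main}\label{thm:main}
Let $X$ be an admissible Landau--Ginzburg model.
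\begin{enumerate}
\item The cohomology of $\PV(X)$ is finite-dimensional and $\Delta$ admits a trivialization.
\item For every trivialization, the hypercommutative algebra $\PV(X)$ is formal.
\item The cohomology of $\PV(X)$ has an $\sltwo$-action whose weights are the degrees. For a suitable trivialization, $\sltwo$ acts by derivations of all the $m_n$.
\end{enumerate}
\end{restatable}

The main assertion is (2). Part (1) is known in many cases: see \cite{Sab,OV,KKP} for algebraic models and \cite{LW} for analytic models with growth conditions at infinity. The case $D=0$, $f=0$ of (2) gives a new proof of the formality theorem of Cirici and Horel for the Dolbeault algebra of polyvector fields (\Cref{rem:CH}).

\begin{restatable}{corollary}{classification}\label{cor:classification}
Let $X$ and $X'$ be admissible models with chosen trivializations. Then $\PV(X)$ and $\PV(X')$ are quasi-isomorphic as trivialized $BV$-algebras if and only if their cohomologies are isomorphic as hypercommutative algebras.
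\end{restatable}

Formality also spreads over the whole extended moduli space. This includes deformations of the complex structure, of the potential, and in the direction of Poisson bivector fields.

\begin{restatable}{corollary}{deformations}\label{cor:deformations}
Let $X$ be an admissible model, $(R,\fm)$ a finite-dimensional local supercommutative algebra, and $\gamma\in\PV(X)\otimes\fm$ an even solution of $d\gamma+\frac12[\gamma,\gamma]=0$. Then the commutative $R$-algebra $(\PV(X)\otimes R,\,d+[\gamma,-])$ is formal as a $\ZZ/2$-graded DG algebra over $R$.
\end{restatable}

Neither hypothesis in the definition of admissibility can be dropped. In particular, the higher operations do occur in projective geometry once the weights reach $1$.

\begin{restatable}{proposition}{sharp}\label{prop:sharp}
There are two-dimensional models $X$ with $f=0$ such that $\Delta$ admits a trivialization but $\PV(X)$ is not formal, even as a commutative algebra. One can take either $U$ projective and $D$ reduced, or $U$ compact non-K\"ahler and $D=0$.
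\end{restatable}

The idea behind \Cref{thm:main} is the following. The volume form identifies polyvector fields with differential forms, and under this identification the product with a K\"ahler form becomes a \emph{derivation} $L$ of $\PV(X)$ of degree $2$. The hard Lefschetz theorem says that $L^j\colon H^{-j}\to H^j$ is bijective. The obstructions to formality have negative degree and are annihilated by $L$. But a finite-dimensional $\sltwo$-module has no highest weight vectors of negative weight.

That last step goes back to Deligne's degeneration criterion \cite{Del68}. The closest formality criterion known to us is that of Petrov and Zavyalov \cite{PZ}, who deduce formality from the weight-monodromy property for algebras in Weil--Deligne representations. In our setting the operator changes the cohomological degree, there is no Frobenius, and $L$ is only compatible with the $m_n$ up to homotopy, after a change of trivialization.

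The criterion is proved in \Cref{sec:criterion} and adapted to $BV$-algebras in \Cref{sec:BV}. In \Cref{sec:Kahler} we obtain the required hard Lefschetz theorem from the Hodge theory of vanishing cycles. \Cref{sec:boundary} deals with boundaries and completes the proofs of the statements above. We do not treat the metric of the Frobenius manifold, nor twisted sectors of orbifolds.

The ground field is $\CC$, although \Cref{sec:criterion,sec:BV} only need characteristic zero. Differentials have degree $+1$, commutators are graded, and units are not part of the algebraic structures. An algebra is \emph{formal} if a zig-zag of quasi-isomorphisms joins it to its cohomology. For operads we follow \cite{LV}.

\section{When a Lefschetz operator forces formality}\label{sec:criterion}

\begin{definition}
A \emph{Lefschetz operator} on a finite-dimensional graded vector space $H$ is an endomorphism $L$ of degree $2$ such that $L^j\colon H^{-j}\to H^j$ is bijective for all $j\geq0$.
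\end{definition}

Such an $L$ is the raising operator of a unique $\sltwo$-action in which $H^j$ has weight $j$. We write $\Lambda$ for the lowering operator. In the induced action on $\Hom(H^{\otimes n},H)$, the weight of a map is again its degree.

\begin{lemma}\label{lem:K}
Every finite-dimensional $\sltwo$-module $V$ has a linear endomorphism $K$ of weight $-2$, natural in $V$, such that $KLv=v$ whenever $v$ has negative weight.
\end{lemma}

\begin{proof}
We have $V=\ker\Lambda\oplus\operatorname{im}L$, and $L\colon\operatorname{im}\Lambda\to\operatorname{im}L$ is bijective. Let $K$ be its inverse on $\operatorname{im}L$ and zero on $\ker\Lambda$. Vectors of negative weight belong to $\operatorname{im}\Lambda$.
\end{proof}

Let $\cP$ be a Koszul operad concentrated in degree $0$, finite-dimensional in each arity, with $\cP(0)=0$ and $\cP(1)=\CC$. Let $\CC[\eps]$ be the exterior algebra on a generator of degree $-1$.

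\begin{definition}\label{def:homotopy_derivation}
A cochain map $L$ of degree $2$ on a DG $\cP$-algebra $A$ is a \emph{derivation up to homotopy} if the complex $(A[\eps],d+\eps L)$ has a DG $\cP$-algebra structure with $\CC[\eps]$-multilinear operations which reduces to that of $A$ modulo $\eps$.
\end{definition}

A derivation commuting with $d$ is an example: extend the operations of $A$ multilinearly.

\begin{theorem}\label{thm:criterion}
Let $A$ be a DG $\cP$-algebra with finite-dimensional cohomology $H$. Suppose that a derivation up to homotopy $L$ induces a Lefschetz operator on $H$. Then $A$ is formal, and $\sltwo$ acts on $H$ by derivations of the $\cP$-algebra structure.
\end{theorem}

\begin{proof}
Let $\mathcal{C}$ be the Koszul dual cooperad of $\cP$. Its part $\mathcal{C}^{(w)}$ with $w$ cogenerators lies in degree $-w$. Consider the convolution Lie algebra
\[\fg=\prod_{w\geq0}\fg_w,\qquad\fg_w=\prod_{n\geq1}\Hom_{\mathbb{S}_n}\bigl(\mathcal{C}^{(w)}(n),\Hom(H^{\otimes n},H)\bigr).\]
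We have $[\fg_v,\fg_w]\subset\fg_{v+w}$ and $\fg_0=\End(H)$. The subalgebra $\sltwo\subset\fg_0$ acts by brackets, and each factor of $\fg_w$ is a finite-dimensional $\sltwo$-module. An element of $\fg_w$ of degree $j$ has $\sltwo$-weight $j-w$. We let $K$ act on each factor.

Choose a contraction of $A$ onto $H$ and extend it $\CC[\eps]$-linearly. The perturbation lemma, applied to $\eps L$, gives a $\CC[\eps]$-linear contraction of $(A[\eps],d+\eps L)$ onto $(H[\eps],\eps L)$. The homotopy transfer formulas \cite[Theorem 10.3.1]{LV} now produce a $\CC[\eps]$-multilinear $\cP_\infty$-algebra structure on $H[\eps]$. Together with the differential, it is an element $M+\eps E$ of degree $1$ whose self-bracket vanishes. Here
\[M=M_1+M_2+\cdots,\qquad E=L+E_1+E_2+\cdots,\qquad M_w,E_w\in\fg_w,\]
have degrees $1$ and $2$, and
\begin{equation}\label{eq:ME}
[M,M]=0,\qquad[M,E]=0.
\end{equation}
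The element $M$ is a minimal model of $A$, and $M_1$ is the $\cP$-algebra structure of $H$.

The $\fg_1$-component of the second equation is $[M_1,L]=0$. Since $M_1$ has weight $0$, it is $\sltwo$-invariant. This is the last claim of the theorem. Put $\partial=[M_1,-]$. Each arity component of $\partial x$ is a finite sum of $\sltwo$-equivariant maps applied to arity components of $x$. Hence $\partial K=K\partial$.

Let $w\geq2$ and suppose that $M_v=0$ for $2\leq v<w$. The $\fg_w$-component of $[M,E]=0$ reads
\[[L,M_w]=\partial E_{w-1}.\]
The weight of $M_w$ is $1-w<0$, so \Cref{lem:K} gives
\[M_w=K[L,M_w]=\partial b,\qquad b=KE_{w-1}\in\fg_{w-1},\]
where $b$ has degree $0$. Apply $\exp(\ad b)$ to both $M$ and $E$. This preserves \eqref{eq:ME}, the leading term $L$ of $E$, and the $M_v$ for $v<w$. It replaces $M_w$ with $M_w+[b,M_1]=0$.

We iterate. Since $b\in\fg_{w-1}$ at step $w$, the composite of these $\infty$-isotopies converges. It takes $M$ to $M_1$. Thus $A$ and $H$ are $\infty$-quasi-isomorphic, which is equivalent to formality \cite[\S11.4]{LV}.
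\end{proof}

\section{Batalin--Vilkovisky algebras with a Lefschetz derivation}\label{sec:BV}

\begin{definition}\label{def:BV}
A \emph{$BV$-algebra} is a DG commutative algebra $A$ with a differential operator $\Delta$ of degree $1$ and order $\leq2$ such that $\Delta^2=0$ and $[d,\Delta]=0$. Its \emph{bracket} is
\[[a,b]=(-1)^{|a|}\bigl(\Delta(ab)-\Delta(a)b-(-1)^{|a|}a\Delta(b)\bigr).\]
A \emph{trivialization} is a series $g\in1+z\End^0(A)[[z]]$, with $z$ of degree $0$, such that
\[gdg^{-1}=d+z\Delta.\]
Morphisms of trivialized $BV$-algebras must commute with $g$.
\end{definition}

Trivialized $BV$-algebras are the algebras over a DG operad $\BV/\Delta$, generated by the product, $\Delta$, and the coefficients $\phi_j$ of $\log g=\sum\phi_jz^j$. Let $\Hy$ be the hypercommutative operad. It is Koszul \cite{Get}.

\begin{theorem}[{\cite[Theorem 1.3]{KMS}}]\label{thm:KMS}
There is a quasi-isomorphism of operads $\kappa\colon\Hy\to\BV/\Delta$. It sends $m_2$ to the product, and $m_n$ to a linear combination of composites of products and of operators $\phi_j$ whose indices add up to $n-2$.
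\end{theorem}

\begin{remark}\label{rem:grading}
In \cite{KMS,DSV,GM} the degrees of $\Delta$, $\phi_j$ and $m_n$ are $-1$, $-2j$ and $4-2n$. Assign to them the auxiliary degrees $1$, $j$ and $n-2$. The relations, the differential and $\kappa$ are homogeneous for this grading. Our degree is theirs plus twice the auxiliary degree. Since this changes no signs, Koszulness and \Cref{thm:KMS} hold in our convention, where $\Hy$ is concentrated in degree $0$.
\end{remark}

\begin{remark}\label{rem:degeneration}
Suppose that $H=H^*(A)$ is finite-dimensional. By the perturbation lemma, $(A[[z]],d+z\Delta)$ is homotopy equivalent to $H[[z]]$ with a differential divisible by $z$. Hence
\begin{equation}\label{eq:semicontinuity}
\dim_{\CC((z))}H^j\bigl(A((z)),d+z\Delta\bigr)\leq\dim H^j.
\end{equation}
A trivialization exists exactly when this transferred differential vanishes \cite[Theorem 2.1]{DSV}. Equivalently, \eqref{eq:semicontinuity} is an equality for all $j$, or $H^*(A[[z]],d+z\Delta)$ is torsion-free.
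\end{remark}

\begin{definition}
A \emph{Lefschetz derivation} of a $BV$-algebra with finite-dimensional cohomology is a derivation $L$ of the product, of degree $2$, which commutes with $d$ and $\Delta$ and induces a Lefschetz operator on cohomology.
\end{definition}

For the rest of this section, $A$ is a $BV$-algebra which has a Lefschetz derivation $L$ and admits a trivialization, and $H=H^*(A)$. No compatibility between $L$ and the trivialization is assumed.

\begin{proposition}\label{prop:good}
There is a trivialization $g$ of $A$ for which the hypercommutative algebra $A$ is formal and $\sltwo$ acts on $H$ by derivations of all the $m_n$.
\end{proposition}

\begin{proof}
Start with any trivialization $g$. Since $L$ commutes with $d+z\Delta$, the series $L(z)=g^{-1}Lg$ commutes with $d$. It induces a series $\bar L(z)\in\End^2(H)[[z]]$ with constant term $L$.

The map $\ad L\colon\End^0(H)\to\End^2(H)$ is surjective, because it is the raising operator between the weights $0$ and $2$ of a finite-dimensional $\sltwo$-module. Working order by order in $z$, we find $\bar r\in1+z\End^0(H)[[z]]$ such that $\bar r^{-1}\bar L(z)\bar r=L$. Lift $\bar r$ to a series $r\in1+z\End^0(A)[[z]]$ of cochain maps and replace $g$ with the trivialization $gr$. The coefficients of $L(z)-L$ are now zero on cohomology, so
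\[L(z)-L=ds+sd\qquad\text{for some }s\in z\End^1(A)[[z]].\]

The complex $(A[\eps],d+\eps L)$ is a $BV$-algebra over $\CC[\eps]$, with the product and the operator $\Delta$ of $A$. The series $G=g(1+\eps s)$ is a $\CC[\eps]$-linear trivialization of it, since
\[G(d+\eps L)G^{-1}=g\bigl(d+\eps L(z)\bigr)g^{-1}=d+\eps L+z\Delta.\]
Restriction along $\kappa$ makes $A[\eps]$ a hypercommutative algebra over $\CC[\eps]$. Modulo $\eps$, it is the hypercommutative algebra defined by $g$. Thus $L$ is a derivation up to homotopy and \Cref{thm:criterion} applies.
\end{proof}

To pass to arbitrary trivializations we express formality by an extra grading, as is usual in arguments based on purity.

\begin{definition}
A trivialized $BV$-algebra $C$ is \emph{pure} if it has an additional $\ZZ$-grading, called the \emph{level}, such that:
\begin{itemize}
\item the product and the trivialization preserve the level;
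\item $d$ and $\Delta$ raise the level by $1$;
\item $H^*(C)$ is concentrated in level $0$.
\end{itemize}
The level plays no role in signs.
\end{definition}

The operations $m_n$ of a pure algebra preserve the level. The elements of negative level and the cocycles of level $0$ therefore span a hypercommutative subalgebra $\tau C$, and we have quasi-isomorphisms of hypercommutative algebras
\begin{equation}\label{eq:truncation}
C\longleftarrow\tau C\longrightarrow H^*(C).
\end{equation}

\begin{lemma}\label{lem:pure}
Let $g$ be as in \Cref{prop:good}. There is a surjective quasi-isomorphism of trivialized $BV$-algebras $q\colon(C,g_C)\to(A,g)$ with $C$ pure.
\end{lemma}

\begin{proof}
Place $H$ and $\Hy$ in level $0$. Construct a cofibrant resolution $B\to H$ of hypercommutative algebras by attaching generators which are homogeneous for both degree and level, with $d$ raising the level by $1$. Since $A$ is formal and $B$ is cofibrant, there is a quasi-isomorphism $B\to A$.

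Let $C'$ be the extension of scalars of $B$ along $\kappa$. The unit $B\to C'$ is a quasi-isomorphism by \cite[Theorem 4.7.4]{Hin}, and hence so is the adjoint morphism $C'\to A$. Define the level on $\BV/\Delta$ to be the degree. Then $C'$ inherits a level grading and is pure.

Finally, let $V$ be the graded vector space underlying $A$, placed in level $0$. Let $C$ be the coproduct of $C'$ and the free $\BV/\Delta$-algebra on the acyclic complex $V\oplus dV$. The inclusion $C'\to C$ is an acyclic cofibration, so $C$ is pure. The identity of $V$ extends $C'\to A$ to the required surjection.
\end{proof}

\begin{theorem}\label{thm:BV}
The hypercommutative algebra $A$ is formal for every trivialization.
\end{theorem}

\begin{proof}
Keep the notation of \Cref{lem:pure}. Any trivialization of $A$ is $gr$, where $r=1+\sum_{j\geq1}r_jz^j$ and the $r_j$ are cochain maps. Choose a section $\sigma$ of $q$ as a map of complexes and set $\tilde r_j=\sigma r_jq$. With $\tilde r=1+\sum\tilde r_jz^j$, the map $q\colon(C,g_C\tilde r)\to(A,gr)$ is a quasi-isomorphism of trivialized $BV$-algebras.

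Let $\rho_j$ be the component of $\tilde r_j$ which preserves the level, and $\rho=1+\sum\rho_jz^j$. Each $\rho_j$ is a cochain map. It agrees with $\tilde r_j$ on cohomology, which is concentrated in level $0$. Hence $\tilde r_j-\rho_j=[d,s_j]$ for some $s_j$ of degree $-1$.

The $BV$-algebra $C\otimes\CC[t,dt]$ has the trivialization
\[g_C\Bigl(1+\sum_{j\geq1}\bigl(\rho_j+[d,ts_j]\bigr)z^j\Bigr),\]
where $d$ now denotes the total differential. Evaluation at $t=0$ and $t=1$ gives quasi-isomorphisms of trivialized $BV$-algebras onto $(C,g_C\rho)$ and $(C,g_C\tilde r)$. The first of these is pure, hence formal as a hypercommutative algebra by \eqref{eq:truncation}.
\end{proof}

\begin{proposition}\label{prop:twists}
Let $(R,\fm)$ be a finite-dimensional local supercommutative algebra and $\gamma\in A\otimes\fm$ an even Maurer--Cartan element. Then $(A\otimes R,d+[\gamma,-])$ is formal as a $\ZZ/2$-graded DG commutative $R$-algebra.
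\end{proposition}

\begin{proof}
The kernel of $q\colon C\to A$ is acyclic, so $\gamma$ lifts to a Maurer--Cartan element of $C\otimes\fm$, order by order in $\fm$. The $\fm$-adic filtration shows that $q$ remains a quasi-isomorphism after twisting. We may therefore assume that $A=C$.

Write $\gamma=\sum\gamma_j$ with $\gamma_j$ of level $j$, and suppose that $\gamma_j\in C\otimes\fm^e$ for all $j\neq0$. The Maurer--Cartan equation gives $d\gamma_j\equiv0$ modulo $\fm^{e+1}$ for $j\neq0$. By purity these $\gamma_j$ are exact modulo $\fm^{e+1}$, so a gauge transformation moves them into $C\otimes\fm^{e+1}$. Gauge transformations act by exponentials of derivations $[b,-]$ and induce isomorphisms of the twisted algebras. By induction on $e$, we may assume that $\gamma$ has level $0$.

Then $d+[\gamma,-]$ raises the level by $1$. Its cohomology is concentrated in level $0$, again by the $\fm$-adic filtration. The truncation \eqref{eq:truncation} for this differential is a zig-zag of quasi-isomorphisms of $R$-algebras.
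\end{proof}

\section{K\"ahler Landau--Ginzburg models}\label{sec:Kahler}

We begin with an arbitrary model $X=(U,D,\Omega,f)$. On $U\setminus D$, the form $\Omega$ takes values in a rank one local system $\mathbb{L}$ with $\mathbb{L}^{\otimes m}$ trivial. Let $\cK^{n-p}$ be the locally free sheaf on $U$ consisting of the $\mathbb{L}$-valued forms $\iota_\xi\Omega$, for $\xi\in\bigwedge^pT_U(-\log D)$. If $x_i$ is a local equation of $D_i$, then locally
\begin{equation}\label{eq:K}
\cK^p=\prod_ix_i^{1-a_i}\cdot\Omega_U^p(\log D).
\end{equation}
The map $\alpha\otimes\xi\mapsto\alpha\wedge\iota_\xi\Omega$ identifies $\PV(X)^j$ with the part of total degree $n+j$ of the Dolbeault resolution of $\cK^\bullet$. By definition, $\Delta$ corresponds to the holomorphic de Rham differential $\partial$.

Let $\theta_1,\dots,\theta_n$ be a local frame of $T_U(-\log D)$, viewed as odd generators of $\PV(X)$, and let $e^1,\dots,e^n$ be the dual frame. The operator $e^i\wedge$ annihilates $\Omega$ and its commutator with $\iota_{\theta_j}$ is $\delta_{ij}$. It therefore corresponds to the odd derivation $\partial/\partial\theta_i$. In particular $d$ corresponds to $\dbar+df\wedge$, and
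\begin{equation}\label{eq:Dolbeault}
\begin{aligned}
H^j(\PV(X))&=\HH^{n+j}\bigl(U,(\cK^\bullet,df\wedge)\bigr),\\
H^j\bigl(\PV(X)[[z]],d+z\Delta\bigr)&=\HH^{n+j}\bigl(U,(\cK^\bullet[[z]],z\partial+df\wedge)\bigr).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:derivation}
For a closed $(1,1)$-form $\omega$ on $U$, the operator $\omega\wedge$ corresponds to a derivation $L$ of $\PV(X)$ of degree $2$ which commutes with $d$ and $\Delta$.
\end{lemma}

\begin{proof}
Locally $\omega=\sum\omega_i\wedge e^i$ for some $(0,1)$-forms $\omega_i$, so $L=\sum\omega_i\,\partial/\partial\theta_i$. This is a derivation which raises $q$ and lowers $p$ by $1$. The operator $\omega\wedge$ commutes with $\partial$, $\dbar$ and $df\wedge$.
\end{proof}

It remains to prove degeneration and hard Lefschetz for \eqref{eq:Dolbeault}. In this section we do so for ordinary differential forms. No volume form is needed for this.

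\begin{theorem}\label{thm:HL}
Let $(U,\omega)$ be a K\"ahler manifold of dimension $n$ and $f\colon U\to\CC$ a holomorphic function with compact critical locus $Z$. Put $H^j=\HH^{n+j}(U,(\Omega^\bullet_U,df\wedge))$. Then $H$ is finite-dimensional, the product with $[\omega]\in H^1(U,\Omega^1_U)$ is a Lefschetz operator on $H$, and $\HH^*(U,(\Omega_U^\bullet[[z]],z\partial+df\wedge))$ is torsion-free over $\CC[[z]]$.
\end{theorem}

Both complexes of sheaves are acyclic outside $Z$, and $f$ is locally constant on $Z$. After shrinking $U$ and subtracting a locally constant function, we may assume that $f(Z)=0$. A component of $U$ on which $f$ is constant is compact, and there the theorem is classical Hodge theory. We discard such components, and from now on we restrict all sheaves to the topological space $Z$.

We first recall the facts on vanishing cycles that we use. Let $P$ be the perverse sheaf of vanishing cycles of $f$ with coefficients in $\CC_U[n]$. Its support is all of $Z$, since the monodromy at a critical point has Lefschetz number zero \cite{AC}. By Sabbah and Saito \cite{SS}, in the form proved by Gunningham and Safronov \cite{GS}, there is an isomorphism in the derived category of sheaves
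\begin{equation}\label{eq:SS}
\bigl(\Omega_U^\bullet((z)),z\partial+df\wedge\bigr)[n]\cong P\otimes\CC((z)).
\end{equation}

Consider $\cB=\cO_U[z,z^{-1}]$ with the flat connection $\nabla=\partial+z^{-1}df$ and the filtration $F_p\cB=z^{-p}\cO_U[z]$. Saito's \emph{microlocal $V$-filtration} \cite[\S2]{Sai94}, where $z$ is $-\partial_t^{-1}$, is a decreasing filtration $V^\alpha\cB$ by $\cO_U$-submodules stable under $\nabla$. As $Z$ is compact, it is indexed by $\frac1N\ZZ$ for some $N$. It has the following properties.
\begin{itemize}
\item $zV^\alpha\cB=V^{\alpha+1}\cB$ and $\cO_U[z]\subset V^0\cB$.
\item The module $\cN=\bigoplus_{0\leq\alpha<1}\gr_V^\alpha\cB$ is the regular holonomic $\mathcal{D}$-module of $P$. The filtration induced by $F$ is its Hodge filtration, up to a shift on each summand. In particular it is a good filtration.
\end{itemize}
We place $\DR\cN=\Omega^\bullet_U\otimes\cN$ in degrees $0,\dots,n$ and filter it by the subcomplexes $\Omega_U^\bullet\otimes F_{p+\bullet}\cN$.

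\begin{theorem}[Saito, Mochizuki]\label{thm:Saito}
The space $E^j=\HH^{n+j}(Z,\gr^F\DR\cN)$ has the same dimension as $H^j(Z,P)$, and the product with $[\omega]$ is a Lefschetz operator on $E$.
\end{theorem}

\begin{remark}
In the projective case this is \cite[5.3.1 and 5.3.5]{Sai88}. The input is the direct image theorem for polarized pure Hodge modules, that is, strictness, hard Lefschetz and the Hodge--Riemann relations. It is applied to the primitive graded pieces of the monodromy weight filtration of $P$. The first page of the weight spectral sequence is then a polarized Hodge--Lefschetz structure for $\omega$ and the logarithm of the unipotent part of the monodromy. So is the second page \cite[4.2.2]{Sai88}, where the sequence degenerates. One obtains strictness of $F$ and isomorphisms of mixed Hodge structures $\omega^j\colon H^{-j}(Z,P)\to H^j(Z,P)(j)$. Projectivity enters only through the pure case. For modules with compact support on a K\"ahler manifold, the pure case is provided by \cite{Moc}.
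\end{remark}

We now relate $E$ to $H$. Let $V^\alpha\cO\subset\cO_U$ be the ideal formed by the constant terms of the sections of $V^\alpha\cB\cap\cO_U[z]$. Then $V^0\cO=\cO_U$. In local coordinates we have
\begin{equation}\label{eq:V}
(\partial_if)\,V^\alpha\cO\subset V^{\alpha+1}\cO,\qquad\partial_i(V^\alpha\cO)\subset V^{\alpha-1}\cO.
\end{equation}
Indeed, the operators $z\nabla_i=z\partial_i+\partial_if$ and $\partial_i=\nabla_i-z^{-1}\partial_if$ preserve $\cO_U[z]$, and they send $V^\alpha\cB$ to $V^{\alpha+1}\cB$ and $V^{\alpha-1}\cB$, respectively.

By the first inclusion, the complex $\mathcal{S}=(\Omega^\bullet_U,df\wedge)$ is filtered by the subcomplexes
\[V^\alpha\mathcal{S}^p=V^{\alpha+p}\cO\cdot\Omega_U^p,\]
with $V^\alpha\mathcal{S}=\mathcal{S}$ for $\alpha\leq-n$. For $0\leq\alpha<1$ and $p\in\ZZ$, multiplication by $z^{-p}$ identifies $\gr_V^{\alpha+p}\cO=\gr_0^F\gr_V^{\alpha+p}\cB$ with $\gr_p^F\gr_V^\alpha\cB$. It takes the product with $\partial_if$ to the symbol of $\nabla_i$. Hence
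\begin{equation}\label{eq:gr}
\gr_V\mathcal{S}\cong\gr^F\DR\cN,
\end{equation}
compatibly with the exterior product by holomorphic forms.

\begin{lemma}\label{lem:acyclic}
The complex $V^\alpha\mathcal{S}$ is acyclic for $\alpha\gg0$.
\end{lemma}

\begin{proof}
Since $F$ is good and $Z$ is compact, $\gr_p^F\DR\cN$ is acyclic for $p\gg0$. By \eqref{eq:gr}, there is an $\alpha_0$ such that $V^\beta\mathcal{S}\to V^\alpha\mathcal{S}$ is a quasi-isomorphism whenever $\beta\geq\alpha\geq\alpha_0$.

Fix $x\in Z$ and let $\fm_x\subset\cO_{U,x}$ be the maximal ideal. If $V^\beta\cO_x=\cO_{U,x}$ for all $\beta$, then $\gr^F\cN_x=0$, and so $\cN$ vanishes near $x$. This is impossible, as $x$ is in the support of $P$. Thus $V^{\beta_0}\cO_x\subset\fm_x$ for some $\beta_0$. By the second inclusion in \eqref{eq:V}, all derivatives of order $\leq e$ of an element of $V^{\beta_0+e}\cO_x$ vanish at $x$. Therefore
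\[V^{\beta_0+e}\cO_x\subset\fm_x^{e+1},\qquad e\geq0.\]

Let $\alpha\geq\alpha_0$ and let $W\subset\Omega^p_{U,x}$ be the $\cO_{U,x}$-module of cocycles in $V^\alpha\mathcal{S}^p_x$. By the Artin--Rees lemma, $W\cap\fm_x^e\Omega^p_{U,x}\subset\fm_xW$ for $e\gg0$. Every class in $H^p(V^\alpha\mathcal{S}_x)$ has a representative in $V^\beta\mathcal{S}_x$ with $\beta$ arbitrarily large, and hence one in $\fm_xW$. Nakayama's lemma gives $H^p(V^\alpha\mathcal{S}_x)=0$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:HL}]
By \Cref{lem:acyclic} and \eqref{eq:gr}, the filtration $V$ gives a finite spectral sequence which starts with $E$ and converges to $H$. In particular $H$ is finite-dimensional. Cohomology on the compact space $Z$ commutes with inverting $z$, so \eqref{eq:SS}, the semicontinuity inequality \eqref{eq:semicontinuity} for the Dolbeault complex, and \Cref{thm:Saito} give
\begin{align*}
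\dim H^j(Z,P)&=\operatorname{rank}_{\CC[[z]]}\HH^{n+j}\bigl(Z,(\Omega_U^\bullet[[z]],z\partial+df\wedge)\bigr)\\
&\leq\dim H^j\leq\dim E^j=\dim H^j(Z,P).
\end{align*}
Both inequalities are therefore equalities. The first gives torsion-freeness, as in \Cref{rem:degeneration}. The second says that the spectral sequence degenerates, so $\gr_VH=E$.

The product with $[\omega]^j$ sends $V^\alpha H^{-j}$ to $V^{\alpha-j}H^j$. On the associated graded spaces it is the bijection $E^{-j}\to E^j$ of \Cref{thm:Saito}. Since the filtrations are finite, it is bijective.
\end{proof}

\section{Models with boundary}\label{sec:boundary}

We reduce admissible models to the situation of \Cref{thm:HL} by means of a finite cover.

\begin{lemma}\label{lem:cover}
Let $X=(U,D,\Omega,f)$ be admissible. There are a K\"ahler form $\omega$ on $U$, a manifold $Y$ and a finite surjective map $\pi\colon Y\to U$ such that:
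\begin{enumerate}
\item $\pi^*[\omega]\in H^1(Y,\Omega_Y^1)$ is the class of a K\"ahler form;
\item $f\pi$ has compact critical locus;
\item $(\cK^\bullet,\partial)$ is a direct summand of $(\pi_*\Omega_Y^\bullet,\partial)$ as a DG module over $(\Omega_U^\bullet,\partial)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D=0$, take any K\"ahler form and a finite \'etale cover trivializing $\mathbb{L}$. Pull-back and trace give (3).

Otherwise $X$ is algebraic, and we let $\omega$ be a Fubini--Study form. Choose $m\geq2$ as in \Cref{def:model}, and a smooth projective compactification of $U$ in which the closure of $D$ has simple normal crossings. Kawamata's covering construction \cite[3.19]{EV} gives a finite cover of $U$ by a smooth quasi-projective variety. It is branched along a simple normal crossings divisor $D\cup\bigcup_jG_j$, where the $G_j$ are general members of very ample linear systems, and it locally extracts an $m$-th root of the equation of each branch component. The pull-back of $\mathbb{L}$ has trivial local monodromy and finite global monodromy. A further finite \'etale cover makes it trivial. Call the composite $\pi\colon Y\to U$. Finite pull-backs preserve ampleness, which proves (1).

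By the local form of $\pi$, a point $y$ is critical for $f\pi$ exactly when $\pi(y)$ is critical for the restriction of $f$ to its stratum in the stratification defined by the branch divisor. The set of such points $\pi(y)$ contains $Z$, and we claim that it differs from $Z$ by a finite set. Let $S$ be a stratum of $(U,D)$, of dimension $s$, and let $J$ be a set of at most $s$ indices. At $x\in S\setminus Z$ the covector $d(f|_S)$ is non-zero. Requiring that $x\in G_j$ for all $j\in J$ imposes $|J|$ conditions on the $G_j$. Where they meet $S$ transversally, requiring that $d(f|_S)$ lie in the span of their conormals imposes $s-|J|$ further conditions, by very ampleness. This makes $s$ conditions in all, and $x$ moves in dimension $s$. For general $G_j$ there are thus finitely many such $x$, which proves (2).

Near a general point of $D_i$ we have $x_i=y_i^m$, and $m(1-a_i)$ is an integer strictly between $0$ and $m$. Since it is positive, \eqref{eq:K} shows that sections of $\cK^p$ pull back to holomorphic forms on $Y$. This is where we use $a_i<1$. Conversely, take a holomorphic form on $Y$, regard it as having values in $\pi^*\mathbb{L}$, and form its trace. Near a general point of $D_i$, the trace selects an eigenspace for the local Galois group. The corresponding eigenspace of logarithmic forms is $y_i^{m(1-a_i)}\Omega_U^p(\log D)=\cK^p$. Near a general point of $G_j$, it is the usual trace of holomorphic forms. As $\cK^p$ is locally free, the trace extends over codimension $2$ to a map $\pi_*\Omega^p_Y\to\cK^p$. Pull-back and trace are $\Omega^\bullet_U$-linear and commute with $\partial$, and their composite is multiplication by $\deg\pi$. This proves (3).
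\end{proof}

We are ready to prove the results stated in the introduction.

\main*

\begin{proof}
Apply \Cref{thm:HL} to $(Y,f\pi)$. By \Cref{lem:cover}, the groups in \eqref{eq:Dolbeault} are direct summands of the corresponding groups for $Y$, compatibly with $z$ and with the product by $[\omega]$. Hence $H^*(\PV(X))$ is finite-dimensional, the operator $L$ of \Cref{lem:derivation} is a Lefschetz derivation, and $H^*(\PV(X)[[z]],d+z\Delta)$ is torsion-free. Now (1) follows from \Cref{rem:degeneration}, (2) from \Cref{thm:BV}, and (3) from \Cref{prop:good}.
\end{proof}

\begin{remark}\label{rem:CH}
If $f=0$, the polyvector degree $p$ is a further grading, preserved by $d$ and lowered by $1$ by both $\Delta$ and $L$. Suppose that each $\phi_j$ lowers it by $j$, as it does for the canonical trivialization in \cite{CH}. Then all choices in \Cref{sec:criterion,sec:BV} can be made homogeneous for $p$. Formality therefore also holds for the usual grading by $p+q$.
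\end{remark}

\classification*

\begin{proof}
By \Cref{thm:KMS} and \cite[Theorem 4.7.4]{Hin}, restriction along $\kappa$ is an equivalence between the homotopy categories of trivialized $BV$-algebras and of hypercommutative algebras. In the latter, both algebras are isomorphic to their cohomology by \Cref{thm:main}.
\end{proof}

\deformations*

\begin{proof}
The proof of \Cref{thm:main} shows that \Cref{prop:twists} applies to $\PV(X)$.
\end{proof}

\begin{remark}
In contrast with the Poisson case, these formal structures need not be trivial. By \cite{GM}, an exact $BV$-algebra is quasi-isomorphic to one with $\Delta=0$. For such an algebra $A$ and any cocycle $\gamma$ of degree $0$, the cohomology of $(A[t]/t^2,d+t[\gamma,-])$ is then a trivial deformation of the algebra $H^*(A)$. Now let $f$ be a polynomial on $\CC^n$ with finitely many critical points, one of which, $x$, is degenerate. Choose a linear function $\gamma$ such that $d\gamma$ is not in the image of the Hessian at $x$. The deformed algebra is the Jacobian algebra of $f\pm t\gamma$, and $x$ does not lift to a $\CC[t]/t^2$-point of it. So the deformation is non-trivial, and $\PV(X)$ is not quasi-isomorphic to an exact $BV$-algebra.
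\end{remark}

We finish with the counterexamples. The second one is a nilmanifold, and the use of non-formality of polyvector fields on nilmanifolds goes back to \cite{Cav}.

\sharp*

\begin{proof}
Let $B$ be an elliptic curve with flat coordinate $w$, and $N$ a line bundle on $B$ of non-zero degree, with fibre coordinate $u$. Let $\rho\colon U=\mathbb{P}(\cO_B\oplus N)\to B$ be the associated ruled surface, $D$ the sum of the sections $u=0$ and $u=\infty$, and $\Omega=dw\wedge du/u$. A trivialization exists by \Cref{rem:degeneration} and the degeneration of the logarithmic Hodge-to-de Rham spectral sequence \cite{Del71}.

We have $T_U(-\log D)=\rho^*\mathcal{E}$, where
\[0\longrightarrow\cO_B\,\xi\longrightarrow\mathcal{E}\longrightarrow T_B\longrightarrow0,\qquad\xi=u\partial_u,\]
is the Atiyah extension of $N$. It does not split, because $\deg N\neq0$. Hence $\partial_w$ has a smooth lift $\theta$ with $\dbar\theta=\eta\xi$, where $\eta$ is a non-zero constant multiple of $d\bar w$. We obtain a DG subalgebra
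\[\textstyle\bigwedge(\xi,\theta,\eta)\subset\PV(X),\qquad|\xi|=|\theta|=-1,\quad|\eta|=1,\qquad d\xi=d\eta=0,\quad d\theta=\eta\xi.\]
The inclusion is a quasi-isomorphism: filter both sides by the ideal generated by $\xi$, and use that $H^*(U,\cO_U)$ has basis $1,\eta$.

The Massey product $\langle\xi,\xi,\eta\rangle$ contains $\pm[\xi\theta]$, which is non-zero. Its indeterminacy is $\xi H^{-1}+H^{-3}\eta$. This vanishes, since $H^{-3}=0$ and $H^{-1}$ is spanned by the classes of $\xi$ and $\xi\theta\eta$. Thus $\PV(X)$ is not formal.

For the second example, take the quotient $S$ of $U\setminus D$ by $u\mapsto2u$. This is a primary Kodaira surface, and $\Omega$, $\xi$, $\theta$ and $\eta$ descend to it. A trivialization exists because the Hodge-to-de Rham spectral sequence of every compact complex surface degenerates. The algebra $H^*(S,\cO_S)$ is exterior on the classes of $\eta$ and of one further $\dbar$-closed $(0,1)$-form $\eta'$. The same filtration gives the model $\bigwedge(\xi,\theta,\eta,\eta')$. Here too $H^{-3}=0$ and every class in $H^{-1}$ is represented by a multiple of $\xi$, so $\langle\xi,\xi,\eta\rangle$ does not contain zero.
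\end{proof}

\end{document}
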